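\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cont}{\mathfrak c}
\newcommand{\spl}{\mathfrak s}
\newcommand{\inv}{\operatorname{inv}}

\title[Tightness and convergence in locally minimal groups]{Tightness, character and convergent sequences\\ in locally minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a locally essential subgroup of a locally minimal abelian group $K$ (for instance, $G=K$). Without any compactness assumption, we prove that:
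\begin{itemize}
\item[(i)] $t(G)=\chi(G)=\chi(K)$;
\item[(ii)] $K$ is metrizable whenever $G$ is radial;
\item[(iii)] unless $G$ is discrete, it contains a convergent super-sequence of size $\chi(K)$.
\end{itemize}
For locally compact $K$ this goes back to Dikranjan and Shakhmatov. We obtain (i) from the formula $\chi(K)=t(G)\cdot\inv(K)$, valid for all locally minimal nilpotent groups $K$. Item (iii) holds also in every compact group $K$. Hence every infinite countably compact minimal group has a non-trivial convergent sequence, which answers a question of Dikranjan from 1999.

Tightness and character coincide for totally minimal precompact solvable groups, but there is a non-metrizable Fr\'echet--Urysohn totally minimal group of derived length $3$. All pseudoradial minimal abelian groups are metrizable if and only if $\spl=\omega_1$. These results settle the seven questions that conclude the paper of Dikranjan and Shakhmatov.
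\end{abstract}

\maketitle

{\it Topological groups and spaces are Hausdorff throughout.}

\section{Preliminaries}

We write $t(X)$, $\chi(X)$ and $w(X)$ for the tightness, the character and the weight of a space $X$. {\em Finite values of cardinal invariants are rounded up to $\omega$.} The centre of a group $K$ is $Z(K)$, and $\Z_p$ is the ring of $p$-adic integers. A group is {\em (locally) precompact\/} if its completion is (locally) compact.

The {\em invariance number\/} $\inv(K)$ of a topological group $K$ is the least infinite $\kappa$ with the following property: for each neighbourhood $U$ of $1$ there is a family $\mathcal V$ of at most $\kappa$ neighbourhoods of $1$ such that every $x\in K$ satisfies $xVx^{-1}\subseteq U$ for some $V\in\mathcal V$. Always $\inv(K)\le\chi(K)$. Groups with $\inv(K)=\omega$ are called {\em $\omega$-balanced}. They include all abelian, all precompact and all separable groups \cite[\S 3.4]{AT}.

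An infinite set $S$ is a {\em super-sequence converging to\/} $x\in S$ if $S\setminus U$ is finite for each neighbourhood $U$ of $x$. A transfinite sequence $(x_\alpha)_{\alpha<\lambda}$, where $\lambda$ is a cardinal, is {\em free\/} if $\{x_\alpha:\alpha<\beta\}$ and $\{x_\alpha:\alpha\ge\beta\}$ have disjoint closures for all $\beta<\lambda$. The supremum of the lengths of free sequences in $X$ is $fs(X)$. Free sequences are discrete, so $fs(X)\le w(X)$.

A space is {\em radial\/} if each point in the closure of a set $A$ is the limit of a transfinite sequence in $A$. A set is {\em radially closed\/} if it contains the limits of all its convergent transfinite sequences, and a space is {\em pseudoradial\/} if its radially closed sets are closed. In these definitions one may use only sequences of regular length. Both properties pass to closed subspaces. The {\em splitting number\/} $\spl$ is the least $\kappa$ such that $\{0,1\}^\kappa$ is not sequentially compact. One has $\omega_1\le\spl\le\cont$, and both $\spl=\omega_1$ and $\spl>\omega_1$ are consistent with ZFC \cite{vD}.

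We use Pontryagin duality freely, together with the equality $\chi=w$ for precompact groups and the inequality $\chi(K)\le\chi(N)\cdot\chi(K/N)$ for a closed normal subgroup $N$ of $K$ \cite{AT}. For the next fact, see \cite[Theorems 10.40, 9.32 and 9.41]{HM}.

\begin{fact}\label{compact}
Let $L$ be a compact group with identity component $L_0$.
\begin{itemize}
\item[(i)] If $L$ is infinite and totally disconnected, then it is homeomorphic to $\{0,1\}^{w(L)}$. In particular, $t(L)=w(L)$.
\item[(ii)] $L_0$ is the union of the conjugates of a closed connected abelian subgroup.
\item[(iii)] {\rm (Lee)} $L=L_0D$ for some closed totally disconnected subgroup $D$.
\end{itemize}
\end{fact}

In a direct sum of pairwise non-isomorphic simple modules, every submodule is the sum of some of the summands. Duality turns this into the following statement.

\begin{fact}\label{subproducts}
Let $X_i$ $(i\in I)$ be pairwise non-isomorphic simple discrete modules over a group $B$. Then every closed $B$-invariant subgroup of $\prod_{i\in I}\widehat{X_i}$ is a subproduct.
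\end{fact}

\section{Background on minimality}

\begin{definition}
A topological group $(G,\tau)$ is:
\begin{itemize}
\item[(i)] {\em minimal\/} if no Hausdorff group topology on $G$ is strictly coarser than $\tau$;
\item[(ii)] {\em locally minimal\/} if some neighbourhood $U$ of $1$ is a neighbourhood of $1$ in no strictly coarser Hausdorff group topology;
\item[(iii)] {\em totally minimal\/} if $G/N$ is minimal for each closed normal subgroup $N$.
\end{itemize}
\end{definition}

Locally compact groups and additive groups of normed spaces are locally minimal \cite{ACDD1}. So the following theorem of Prodanov and Stoyanov (see \cite{DPS}) has no local counterpart.

\begin{theorem}\label{PS}
Minimal abelian groups are precompact.
\end{theorem}

\begin{definition}
A subgroup $G$ of a topological group $K$ is:
\begin{itemize}
\item[(i)] {\em essential\/} if $G\cap N\ne\{1\}$ for each closed normal subgroup $N\neq\{1\}$ of $K$;
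\item[(ii)] {\em locally essential\/} if this holds for all such $N$ inside some fixed neighbourhood of $1$;
\item[(iii)] {\em totally dense\/} if $G\cap N$ is dense in $N$ for each closed normal subgroup $N$ of $K$.
\end{itemize}
\end{definition}

The minimality criteria below can be found in \cite{DPS,ACDD2}; see also \cite[\S 2.1]{DHP}.

\begin{theorem}\label{crit}
Let $G$ be a dense subgroup of $K$. Then $G$ is minimal (locally minimal, totally minimal) precisely when $K$ has the same property and $G$ is essential (respectively, locally essential, totally dense) in $K$.
\end{theorem}

We shall also need Merson's lemma \cite[Lemma 7.2.3]{DPS}.

\begin{lemma}\label{Merson}
Group topologies $\sigma\subseteq\tau$ on $G$ coincide provided that they induce the same topology on some subgroup $N$ and the same quotient topology on $G/N$.
\end{lemma}

\section{Motivation}

Our point of departure is the main result of Dikranjan and Shakhmatov \cite[Theorems 4.1, 4.5 and 7.2]{DS}.

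\begin{theorem}\label{DSthm}
Let $G$ be a locally essential subgroup of a locally compact abelian group $K$. Then $\chi(K)\le t(G)$. If $G$ is not discrete, then it contains a convergent super-sequence of size $\chi(K)$. If $K$ is compact and $G$ is radial, then $K$ is metrizable.
\end{theorem}

Thus $t=\chi$ for locally minimal abelian groups that are locally precompact. Two hypotheses invite removal here: local precompactness and commutativity. The first is the subject of \cite[Questions 14.1 and 14.2]{DS}.

The second cannot simply be dropped. There are non-metrizable Fr\'echet--Urysohn minimal groups that are nilpotent, and others that are precompact and solvable \cite[\S 6]{DS}. Shakhmatov \cite{Sh} found infinite totally minimal groups without non-trivial convergent sequences, and an infinite minimal nilpotent group without such sequences appears in \cite[Theorem 8.3]{DS}. On the positive side, totally minimal nilpotent groups of countable tightness are metrizable, and the assertion on super-sequences holds for connected precompact locally minimal groups \cite[Theorems 6.3 and 7.5]{DS}. The cases between these results form \cite[Questions 14.3, 14.6 and 14.7]{DS}. The remaining Questions 14.4 and 14.5 of \cite{DS} concern pseudoradiality and free sequences.

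We answer all of these questions in \S\S\ref{sec:nil}--\ref{sec:solv}. The longer proofs occupy \S\S\ref{sec:facts}--\ref{proof:solv}.

\section{Tightness and character of locally minimal nilpotent groups}\label{sec:nil}

Our main theorem identifies the only obstruction to the equality $t=\chi$ in the nilpotent case.

\begin{theorem}\label{main}
If $G$ is a locally essential subgroup of a locally minimal nilpotent group $K$, then
$$\chi(K)=t(G)\cdot\inv(K).$$
\end{theorem}

When the second factor is countable, more can be said.

\begin{theorem}\label{balanced}
Let $G$ be a locally essential subgroup of an $\omega$-balanced, locally minimal nilpotent group $K$. Then:
\begin{itemize}
\item[(i)] $t(G)=\chi(G)=\chi(K)=\chi(Z(K))$;
\item[(ii)] if $G$ is radial, then $K$ is metrizable;
\item[(iii)] if $G$ is not discrete, then it contains a super-sequence of size $\chi(K)$ converging to $1$;
\item[(iv)] $fs(G)\ge\chi(K)$;
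\item[(v)] if $G$ is pseudoradial, then so is $\{0,1\}^\lambda$ for every $\lambda\le\chi(K)$ of uncountable cofinality.
\end{itemize}
\end{theorem}

Both theorems are proved in \S\ref{proof:nil}. Nilpotency enters only through the fact that every non-trivial normal subgroup meets the centre non-trivially. The groups in \cite[Theorem 6.6 and Corollary 6.7]{DS} show that the factor $\inv(K)$ is needed.

Taking $G=K$ abelian, we answer \cite[Question 14.1]{DS} and the abelian part of \cite[Question 14.2]{DS}.

\begin{corollary}
Every locally minimal abelian group $G$ satisfies $t(G)=\chi(G)$. If $G$ is radial or has countable tightness, then it is metrizable.
\end{corollary}

As in \cite{DS}, let $\mathbf{Min}(\kappa,\lambda)$ mean that $\lambda=\sup_n\lambda_n$ and $\sup_n2^{\lambda_n}\le\kappa\le2^\lambda$ for some sequence of cardinals $(\lambda_n)_{n<\omega}$. The next corollary gives positive answers to \cite[Questions 14.3(b), 14.5 and 14.7]{DS}; for the second of these, recall Theorem \ref{PS}.

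\begin{corollary}
If $G$ is an infinite locally minimal precompact nilpotent group, then $t(G)=fs(G)=w(G)=w(Z(G))$, and $\mathbf{Min}(|G|,w(G))$ holds.
\end{corollary}

\begin{proof}
The equalities follow from items (i) and (iv) of Theorem \ref{balanced}. By \cite[Theorem 9.1]{DS}, $\mathbf{Min}(|G|,w(G))$ holds for every infinite locally minimal precompact group with $\chi(Z(G))=\chi(G)$.
\end{proof}

The answer to \cite[Question 14.4]{DS} turns out to be independent of ZFC.

\begin{corollary}\label{pseudo}
\begin{itemize}
\item[(i)] Let $\kappa$ have uncountable cofinality. A pseudoradial (locally) minimal abelian group of character $\kappa$ exists if and only if $\{0,1\}^\kappa$ is pseudoradial.
\item[(ii)] All pseudoradial (locally) minimal abelian groups are metrizable if and only if $\spl=\omega_1$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), use Theorem \ref{balanced}(v) in one direction and the compact group $\Z(2)^\kappa$ in the other. Item (ii) follows in the same way, because $\{0,1\}^{\omega_1}$ is known to be pseudoradial exactly when $\spl>\omega_1$ (see \cite{BD}).
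\end{proof}

The non-abelian part of \cite[Question 14.2]{DS} has a negative answer even in its weakest form.

\begin{example}
{\em There is a minimal precompact metabelian group of countable tightness that is not sequential.}

Let $B$ be the Bohr compactification of a countably infinite discrete Boolean group $B_0$, and let $I$ be the set of non-trivial continuous characters $B\to\{\pm1\}$. Let $B$ act on $P=\Z(3)^I$ by multiplying the $\varphi$-th coordinate by $\varphi(b)$. Consider the dense subgroup $G=\Z(3)^{(I)}\rtimes B_0$ of $P\rtimes B$, where $\Z(3)^{(I)}$ is the direct sum.

The action is faithful, so $P$ is its own centralizer. Hence every non-trivial closed normal subgroup of $P\rtimes B$ meets $P$ non-trivially. By Fact \ref{subproducts} it contains a factor $\Z(3)$, so $G$ is minimal by Theorem \ref{crit}. The closed subgroup $B_0$ of $G$ is non-discrete and has no non-trivial convergent sequences \cite{Gl}. Thus $G$ is not sequential.

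Countable tightness follows by the usual argument for $\Sigma$-products. Let $E\subseteq G$ and $g\in\overline E\cap G$. For countable $J\subseteq I$, the projection $\pi_J\colon G\to\Z(3)^{(J)}\times B_0$ has countable range. So there are countable sets $J_0\subseteq J_1\subseteq\dots\subseteq I$ and $E_n\subseteq E$ such that $J_0$ contains the support of $g$, $\pi_{J_n}(E_n)=\pi_{J_n}(E)$, and $J_{n+1}$ contains the supports of all members of $E_n$. A basic neighbourhood of $g$ involves a finite set $F\subseteq I$. It meets $E_n$ as soon as $F\cap\bigcup_mJ_m\subseteq J_n$. Hence $g\in\overline{\bigcup_nE_n}$.
\end{example}

\section{Convergent super-sequences without commutativity}\label{sec:seq}

A locally compact group is {\em pro-Lie\/} if every neighbourhood of $1$ contains a compact normal subgroup whose quotient is a Lie group. This is the case for locally compact groups that are compact, abelian or connected.

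\begin{theorem}\label{super}
Every non-discrete locally essential subgroup of a locally compact pro-Lie group $K$ contains a super-sequence of size $\chi(K)$ converging to $1$.
\end{theorem}

We prove this in \S\ref{proof:seq}. It contains both \cite[Theorem 7.2]{DS} and \cite[Theorem 7.5]{DS}. By \cite[Theorem 8.3]{DS}, the assumption ``pro-Lie'' cannot be omitted.

\begin{corollary}\label{precompact}
Every infinite locally minimal precompact group $G$ contains a convergent super-sequence of size $w(G)$.
\end{corollary}

\begin{proof}
The group $G$ is not discrete, and it is locally essential in its compact completion by Theorem \ref{crit}.
\end{proof}

This answers both parts of \cite[Question 14.6]{DS}, with no solvability assumption. Since pseudocompact groups are precompact, we also obtain the following.

\begin{corollary}
Every infinite pseudocompact minimal group, and in particular every infinite countably compact minimal group, contains a non-trivial convergent sequence.
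\end{corollary}

The countably compact case was asked in \cite[Question 7.2(i)]{D}, and again in \cite[Problem 23]{DSsurvey} and \cite[Question 9.1(i)]{DMeg}. It is listed as open in \cite[\S 8]{DS}. The abelian case is due to Shakhmatov \cite{Sh}.

\section{How far does total minimality go? Solvable groups}\label{sec:solv}

Question 14.3(a) of \cite{DS} asks whether totally minimal solvable groups of countable tightness are metrizable, with or without precompactness. The two versions have opposite answers.

\begin{theorem}\label{solvable}
A totally minimal group $G$ satisfies $t(G)=\chi(G)$ in each of the following cases:
\begin{itemize}
\item[(i)] $G$ is precompact and solvable;
\item[(ii)] $G$ is locally precompact and metabelian.
\end{itemize}
\end{theorem}

\begin{theorem}\label{counter}
There is a totally minimal, locally precompact, Fr\'echet--Urysohn solvable group of derived length $3$ and character $\cont$.
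\end{theorem}

The proofs are in \S\ref{proof:solv}. Together these theorems determine the least derived length at which $t=\chi$ fails for totally minimal locally precompact groups.

\section{Necessary facts}\label{sec:facts}

Our first lemma reduces Theorems \ref{main} and \ref{balanced} to compact abelian groups. Its Step 1 is the argument of Dikranjan and Morris \cite[Lemma 2.3]{DMor} showing that small closed subgroups of a locally minimal abelian group are minimal. Such subgroups were recently used by Dikranjan, He and Peng \cite{DHP} to find compact $G_\delta$-subgroups in complete locally minimal abelian groups, and the abelian case of the lemma is close to their work. Step 2 is a standard closing-off argument; compare \cite[\S 2]{ACDD1}.

\begin{lemma}\label{reduction}
Let $G$ be a locally essential subgroup of a locally minimal nilpotent group $(K,\tau)$. There is a compact abelian group $C$ such that:
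\begin{itemize}
\item[(i)] some closed subgroup of $G$ is topologically isomorphic to an essential subgroup of $C$;
\item[(ii)] $w(C)\le\chi(Z(K))$ and $\chi(K)=w(C)\cdot\inv(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ witness the local minimality of $K$. Choose symmetric neighbourhoods $V_n$ of $1$ such that $V_0$ witnesses the local essentiality of $G$, $V_0V_0\subseteq U$, and $V_{n+1}V_{n+1}\subseteq V_n$ for all $n$. Then $N=Z(K)\cap\bigcap_nV_n$ is a closed central subgroup.

{\em Step 1.} We show that $N$ is minimal. Let $\nu\subseteq\tau|_N$ be a Hausdorff group topology on $N$. Consider the sets $WO$, where $W$ is a $\tau$-neighbourhood of $1$ in $K$ and $O$ is a $\nu$-neighbourhood of $1$ in $N$. As $N$ is central, they form a base at $1$ of a group topology $\sigma\subseteq\tau$.

A point $x$ lying in all these sets belongs to $\overline N=N$. Given $O$, choose $W$ with $W\cap N\subseteq O$. Then $x\in WO\cap N\subseteq OO$. Hence $x=1$, and $\sigma$ is Hausdorff. Since $V_0N\subseteq U$, local minimality gives $\sigma=\tau$. So every $\tau$-neighbourhood of $1$ contains some $O$, which means that $\nu=\tau|_N$.

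By Theorems \ref{PS} and \ref{crit}, the completion $C$ of $N$ is compact and $N$ is essential in $C$. Let $L$ be a non-trivial closed subgroup of $C$. Then $L\cap N$ is a non-trivial closed normal subgroup of $K$ contained in $V_0$, so it meets $G$ non-trivially. Thus $G\cap N$ is essential in $C$, which proves (i). Also $w(C)=\chi(N)\le\chi(Z(K))$.

{\em Step 2.} Put $\kappa=w(C)\cdot\inv(K)$; clearly $\kappa\le\chi(K)$. Start with at most $\kappa$ neighbourhoods of $1$ in $K$ that include $U$ and all $V_n$, and whose traces on $N$ form a base at $1$. In $\omega$ steps, enlarge this family to a family $\mathcal V$ of at most $\kappa$ neighbourhoods of $1$, closed under finite intersections, with the following property: for all $W\in\mathcal V$ and $x\in K$ there are $W',W''\in\mathcal V$ with $W'(W')^{-1}\subseteq W$ and $xW''x^{-1}\subseteq W$. This is possible because $\inv(K)\le\kappa$.

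The set $\bigcap\mathcal V$ is a normal subgroup that meets $Z(K)$ trivially. As $K$ is nilpotent, this subgroup is trivial. So $\mathcal V$ is a base at $1$ of a Hausdorff group topology coarser than $\tau$ in which $U$ is a neighbourhood of $1$. This topology equals $\tau$, and therefore $\chi(K)\le\kappa$.
\end{proof}

The next lemma is a special case of the structure theorem stated in \cite[Theorem 10.6]{DS}. We include a proof.

\begin{lemma}\label{powers}
Let $C$ be a compact abelian group, and let $\lambda\le w(C)$ have uncountable cofinality. Then $C$ has a closed subgroup $R^\lambda$, where $R=\Z(p)$ or $R=\Z_p$ for some prime $p$.
\end{lemma}

\begin{proof}
The dual $X$ of $C$ has size at least $\lambda$, so its free rank or one of its $p$-ranks is at least $\lambda$. In either case some subgroup of $X$ maps onto $\Z(p)^{(\lambda)}$ for a prime $p$. Extend this map to a homomorphism from $X$ to the divisible group $\Z(p^\infty)^{(\lambda)}$. Its image $Y$ is a $p$-group of size $\lambda$.

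If $|Y/pY|=\lambda$, then $X$ maps onto $\Z(p)^{(\lambda)}$. Otherwise $Y=Y_0+pY$ for a subgroup $Y_0$ of size less than $\lambda$. Then $Y/Y_0$ is a divisible $p$-group of size $\lambda$, so $X$ maps onto $\Z(p^\infty)^{(\lambda)}$. Now dualize.
\end{proof}

\begin{lemma}\label{profinite}
Every non-metrizable compact group $L$ has a closed totally disconnected subgroup of weight $w(L)$.
\end{lemma}

\begin{proof}
Let $\kappa=w(L)$. If $w(L/L_0)=\kappa$, use Fact \ref{compact}(iii). Otherwise $w(L_0)=\kappa$. Let $T$ be the abelian subgroup given by Fact \ref{compact}(ii). By the Peter--Weyl theorem, there are at most $w(T)$ finite-dimensional unitary representations of $L_0$ whose common kernel meets $T$ trivially. This kernel is normal in $L_0$, so it is trivial by the choice of $T$. Hence $w(T)=\kappa$.

The dual $X$ of $T$ is torsion-free of rank $\kappa$. Let $F$ be a free subgroup of $X$ with $X/F$ torsion. Then $X/2F$ is a torsion group of size $\kappa$, and its dual is the required subgroup of $T$.
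\end{proof}

\begin{lemma}\label{union}
If $Q=\{0,1\}^\lambda$ is the union of an increasing sequence of pseudoradial subspaces $X_n$, then $Q$ is pseudoradial.
\end{lemma}

\begin{proof}
We begin with an observation: {\em in a pseudoradial space, a sequence with no convergent subsequence has no cluster point}. Indeed, such a sequence takes each value finitely often. A transfinite sequence of its values, of regular length, is either constant on a cofinal set or of length $\omega$. It follows that every set of its values is radially closed, hence closed, and this rules out cluster points.

{\em Step 1: $Q$ is sequentially compact.} Suppose not. Passing to a closed subcube, we may assume in this step that $\lambda=\spl$. Fix a sequence $(b_k)$ in $Q$ with no convergent subsequence. As $\spl\le\cont$, the cube $Q$ is separable, so there is a sequence $(a_k)$ that clusters at every point of $Q$.

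Call a closed set $F\subseteq Q$ {\em large\/} if it maps continuously onto $Q$. We claim that, for each $n$, every large set $F$ has a large subset disjoint from $X_n$. Fix a continuous surjection $(f_1,f_2,f_3)\colon F\to Q^3$. If some fibre of $(f_1,f_2)$ misses $X_n$, we are done, since $f_3$ maps this fibre onto $Q$. Otherwise pick $x_k\in F\cap X_n$ with $f_1(x_k)=a_k$ and $f_2(x_k)=b_k$. The sequence $(x_k)$ has no convergent subsequence. By the observation, the closed set $F'\subseteq F$ of its cluster points misses $X_n$. By compactness, $f_1(F')=Q$. This proves the claim.

We obtain a decreasing sequence of non-empty compact sets $F_n$ with $F_n\cap X_n=\emptyset$. A point of their intersection lies in no $X_n$, a contradiction.

{\em Step 2.} Let $A$ be radially closed in $Q$, and let $y\in\overline A$. Suppose that $y\notin\overline{A\cap X_n}$ for all $n$. Choose decreasing closed neighbourhoods $U_n$ of $y$ with $U_n\cap A\cap X_n=\emptyset$, and points $y_n\in A\cap U_n$. By Step 1, a subsequence of $(y_n)$ converges. Its limit lies in $A\cap\bigcap_nU_n$, and hence in no $X_n$, which is absurd.

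So for large $n$ we have both $y\in X_n$ and $y\in\overline{A\cap X_n}$. The set $A\cap X_n$ is radially closed in $X_n$, hence closed in $X_n$. Thus $y\in A$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{balanced}}\label{proof:nil}

Item (i) of the next lemma comes from \cite[Lemmas 11.2 and 11.4]{DS}. The proof of non-radiality given here is shorter.

\begin{lemma}\label{essential}
Let $R$ be $\Z(p)$ or $\Z_p$, let $\lambda$ be uncountable, and let $H$ be an essential subgroup of $R^\lambda$.
\begin{itemize}
\item[(i)] $t(H)\ge\lambda$, and $H$ is not radial.
\item[(ii)] If $\lambda$ is regular, then $H$ contains a free sequence of length $\lambda$.
\item[(iii)] If $H$ is pseudoradial, then so is $\{0,1\}^\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The ring $R$ has no zero divisors. For $x\in R^\lambda$ the subgroup $Rx$ is closed, so essentiality shows that
$$H_x=\{\xi\in R:\xi x\in H\}$$
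is a non-zero subgroup of $R$.

(i) Let $e_\alpha$ be the $\alpha$-th unit vector. Pick non-zero $c_\alpha\in H_{e_\alpha}$, put $c=(c_\alpha)_{\alpha<\lambda}$, and pick a non-zero $\xi\in H_c$. All coordinates of $y=\xi c\in H$ are non-zero. Let $E\subseteq H$ be the subgroup generated by the elements $c_\alpha e_\alpha$. Since $\Z$ has dense image in $R$, we have $y\in\overline E$. Members of $E$ have finite supports, so any fewer than $\lambda$ of them vanish at a common coordinate. Hence $t(H)\ge\lambda$.

Suppose that a transfinite sequence in $E$ of regular length converges to $y$. By what we have just seen, its length is uncountable. So its terms are eventually non-zero at all coordinates $n<\omega$ simultaneously. This is impossible in $E$.

(ii) Let $x_\alpha$ be the characteristic function of $\{\beta:\beta\le\alpha\}$, and pick non-zero $\xi_\alpha\in H_{x_\alpha}$. As $R\setminus\{0\}$ is $\sigma$-compact, there is a compact set $T\subseteq R\setminus\{0\}$ such that $I=\{\alpha:\xi_\alpha\in T\}$ has size $\lambda$. For $\alpha,\beta\in I$, the $\beta$-th coordinate of $\xi_\alpha x_\alpha$ is $0$ if $\alpha<\beta$ and lies in $T$ if $\alpha\ge\beta$. So $(\xi_\alpha x_\alpha)_{\alpha\in I}$ is free.

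(iii) Let $Q=\{0,1\}^\lambda\subseteq R^\lambda$. If $R=\Z(p)$, then $Q$ is a closed subspace of $H=R^\lambda$. Assume that $R=\Z_p$. Let $T_n=p^n\Z_p\setminus p^{n+1}\Z_p$, a compact open set, and let
$$X_n=\{x\in Q:H_x\cap T_n\ne\emptyset\}.$$
These sets increase and cover $Q$. Each element of $T_n$ generates a dense subgroup of $p^n\Z_p$, so $H_x\cap T_n$ is dense in $T_n$ for $x\in X_n$. By Lemma \ref{union}, it suffices to prove that $X_n$ is pseudoradial.

Let $A$ be radially closed in $X_n$, and put $A^*=H\cap T_nA$. The set $T_nQ$ is compact. The map $s\colon T_nQ\to Q$ given by $s(\xi x)=x$ is well defined and continuous, because $0$ is isolated in $T_n\cup\{0\}$. Moreover, $s$ maps $H\cap T_nQ$ into $X_n$, and $A^*=H\cap s^{-1}(A)$. Hence $A^*$ is radially closed in $H$, and therefore closed in $H$.

Now let $x\in X_n\cap\overline A$, and pick $\xi\in H_x\cap T_n$. For each $a\in A$, the density of $H_a\cap T_n$ in $T_n$ puts $\xi a$ in the closure of $A^*$ in $R^\lambda$. The point $\xi x\in H$ then lies in this closure too. So $\xi x\in A^*$, and $x\in A$.
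\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $C$ be as in Lemma \ref{reduction}. An essential subgroup of $C$ meets every closed subgroup of $C$ in an essential subgroup of the latter. So Lemma \ref{powers} yields:
\begin{itemize}
\item[$(*)$] for every $\lambda\le w(C)$ of uncountable cofinality, some closed subgroup of $G$ is topologically isomorphic to an essential subgroup of $\Z(p)^\lambda$ or of $\Z_p^\lambda$, for a prime $p$.
\end{itemize}
By Lemma \ref{essential}(i), $t(G)\ge\lambda$ for every uncountable successor cardinal $\lambda\le w(C)$. Hence $t(G)\ge w(C)$, and
$$\chi(K)=w(C)\cdot\inv(K)\le t(G)\cdot\inv(K)\le\chi(K).\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{balanced}]
Here $\chi(K)=w(C)$. Item (i) follows from Theorem \ref{main} and Lemma \ref{reduction}(ii). Items (ii), (iv) and (v) follow from $(*)$ and the three items of Lemma \ref{essential}, respectively. For (ii) take $\lambda=\omega_1$, and for (iv) let $\lambda$ range over the uncountable successor cardinals not exceeding $\chi(K)$.

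Item (iii) is clear if $K$ is metrizable. Otherwise, the essential subgroup of $C$ given by Lemma \ref{reduction}(i) has uncountable tightness, so it is not discrete. Apply to it Theorem \ref{super}, whose proof below does not depend on this section.
\end{proof}

\section{Proof of Theorem \ref{super}}\label{proof:seq}

The proofs in \cite{Sh,DS} pick one element from each factor of a large direct product. We use instead the normal closures of the terms of a super-sequence in a totally disconnected subgroup, which need not itself be normal.

\begin{proof}[\bf Proof of Theorem \ref{super}]
Let $G$ be the given subgroup and $\kappa=\chi(K)$. The case $\kappa=\omega$ is clear, so assume that $\kappa>\omega$. Take a compact normal subgroup $L$ such that $K/L$ is a Lie group. Then $w(L)=\kappa$. By Lemma \ref{profinite}, $L$ has a closed totally disconnected subgroup $D$ of weight $\kappa$. By Fact \ref{compact}(i) and homogeneity, there are distinct points $d_\alpha\in D\setminus\{1\}$ $(\alpha<\kappa)$ such that each neighbourhood of $1$ contains all but finitely many of them. Let $N_\alpha$ be the smallest closed normal subgroup of $K$ containing $d_\alpha$.

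{\em Every neighbourhood $U$ of $1$ in $K$ contains $N_\alpha$ for all but finitely many $\alpha$.} To see this, choose a compact normal subgroup $N\subseteq U$ with $K/N$ a Lie group. The image of $D$ in $K/N$ is a compact totally disconnected subgroup of a Lie group, so it is finite. Thus $D\cap N$ is open in $D$ and contains all but finitely many $d_\alpha$. Whenever $d_\alpha\in N$, we have $N_\alpha\subseteq N\subseteq U$.

In particular, after discarding finitely many indices, we may assume that all $N_\alpha$ lie in a neighbourhood witnessing the local essentiality of $G$. Pick $g_\alpha\in G\cap N_\alpha$ with $g_\alpha\ne1$. Each neighbourhood of $1$ contains $g_\alpha$ for all but finitely many $\alpha$. Since $K$ is Hausdorff, the map $\alpha\mapsto g_\alpha$ is finite-to-one. So $\{1\}\cup\{g_\alpha:\alpha<\kappa\}$ is a super-sequence in $G$ of size $\kappa$.
\end{proof}

\section{Proofs of Theorems \ref{solvable} and \ref{counter}}\label{proof:solv}

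Let $G$ be totally dense in $K$, and let $L$ be a closed normal subgroup of $K$. The image $G_L$ of $G$ in $K/L$ is totally dense. Since $G\cap L$ is dense in $L$, the map $G\to G_L$ is open \cite[Theorem 1.5.16]{AT}. Hence $t(G_L)\le t(G)$.

\begin{lemma}\label{module}
Let $G$ be a totally dense subgroup of a locally compact group $K$, and let $\kappa\ge t(G)$. Suppose that $A$ is a closed abelian normal subgroup such that $K/A$ is compact and $w(K/A)\le\kappa$. Then $w(C)\le\kappa$ for every compact normal subgroup $C$ of $K$ contained in $A$.
\end{lemma}

\begin{proof}
Suppose that the dual $X$ of $C$ has size greater than $\kappa$. Conjugation induces a continuous action of $K/A$ on the discrete group $X$. So each element of $X$ is fixed by an open normal subgroup of $K/A$, and there are at most $\kappa$ such subgroups. Hence some open normal subgroup $U$ of finite index in $K$ has a group $Y\subseteq X$ of fixed points with $|Y|>\kappa$. This $Y$ is a module over the finite group $F=K/U$.

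We claim that there are submodules $Y_1\subseteq Y_2\subseteq Y$ such that $Y_2/Y_1$ has prime exponent and size greater than $\kappa$. Let $T$ be the torsion part of $Y$. If $|T|>\kappa$, take $Y_1=0$ and $Y_2=\{y\in Y:py=0\}$ for a suitable prime $p$.

Otherwise, by Maschke's theorem, $(Y/T)\otimes\Q$ is a direct sum of more than $\kappa$ finite-dimensional simple $\Q F$-modules. Each summand contains a non-zero cyclic submodule of $Y/T$, and this submodule is free abelian of finite rank. The sum $W$ of these submodules is therefore free abelian of rank greater than $\kappa$. Let $Y_2$ and $Y_1$ be the preimages of $W$ and $2W$ in $Y$. This proves the claim.

The annihilators $L_1\supseteq L_2$ of $Y_1$ and $Y_2$ in $C$ are compact normal subgroups of $K$. The group $E=L_1/L_2$ is dual to $Y_2/Y_1$. So $E$ has prime exponent, $w(E)>\kappa$, and $U$ acts trivially on $E$. Each element of $E$ thus has finitely many conjugates in $K/L_2$, and these generate a finite normal subgroup. By total density, $E\subseteq G_{L_2}$. Fact \ref{compact}(i) now gives $\kappa<w(E)=t(E)\le t(G_{L_2})\le t(G)$, a contradiction.
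\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{solvable}]
Let $K$ be the completion of $G$ and $\kappa=t(G)$. By Theorem \ref{crit}, $K$ is totally minimal and $G$ is totally dense in $K$. We must show that $\chi(K)\le\kappa$.

(i) The group $K$ is compact and solvable. Let $K=K_0\supseteq K_1\supseteq\dots\supseteq K_m=\{1\}$ be its closed derived series. Suppose that $w(K/K_n)\le\kappa$, as is the case for $n=0$. Apply Lemma \ref{module} to the image of $G$ in $K/K_{n+1}$, with $A=C=K_n/K_{n+1}$. This gives $w(K_n/K_{n+1})\le\kappa$, and so $w(K/K_{n+1})\le\kappa$. By induction, $w(K)\le\kappa$.

(ii) The closure $A$ of the commutator subgroup of $K$ is abelian. The group $K/A$ is locally compact, abelian and minimal, so it is compact by Theorem \ref{PS}. Lemma \ref{module}, applied to the abelian group $K/A$ itself, gives $w(K/A)\le\kappa$.

Choose a compact subgroup $C_0$ of $A$ such that $A/C_0$ is a Lie group. There is a neighbourhood $W$ of $1$ in $A$ such that every subgroup contained in $W$ lies in $C_0$. The compact group $K/A$ acts continuously on $A$, so all conjugates of some neighbourhood $W'$ of $1$ in $A$ lie in $W$. Take a compact subgroup $C_1\subseteq W'$ such that $A/C_1$ is a Lie group. All conjugates of $C_1$ lie in $C_0$. Hence the closed normal subgroup $C$ of $K$ generated by $C_1$ is compact, and $A/C$ is first countable. Lemma \ref{module} gives $w(C)\le\kappa$. Therefore $\chi(K)\le\chi(C)\cdot\chi(A/C)\cdot\chi(K/A)\le\kappa$.
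\end{proof}

The construction below follows the $\Sigma$-product example of Comfort and Grant (see \cite[Example 6.4]{DS}). We replace their simple non-abelian factors by simple modules over a single metabelian group. Step 3 is an instance of the three-space results of \cite{EDS}.

\begin{proof}[\bf Proof of Theorem \ref{counter}]
Let $\mu$ be the group of all roots of unity of $3$-power order in an algebraic closure of $\F_2$, and let $k=\F_2(\mu)$. Since $2$ is a primitive root modulo every power of $3$, the Galois group of $k$ over $\F_2$ is $\Gamma=\Z_3^\times$, acting on $\mu$ by $\zeta\mapsto\zeta^\gamma$. Give $D=\mu\times\mu$ the discrete topology, and form the locally compact group $B=D\rtimes\Gamma$, with $\Gamma$ acting diagonally.

{\em Step 1: $B$ is totally minimal.} Let $(\bar B,\tau)$ be a Hausdorff quotient of $B$, and let $\sigma\subseteq\tau$ be a Hausdorff group topology. The image $\bar D$ of $D$ is a quotient of $\Z(3^\infty)^2$, so it has only finitely many elements of order $3$. The image of $\Gamma$ is compact. Hence there is a $\sigma$-neighbourhood $W$ of $1$, invariant under conjugation by $\Gamma$, such that $WW^{-1}$ contains no element of $\bar D$ of order $3$.

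Suppose that $x\in W\cap\bar D$ has order $3^n$ with $n\ge1$. Then $n\ge2$. For $\gamma=1+3^{n-1}\in\Gamma$, the element $x^\gamma x^{-1}=x^{3^{n-1}}$ has order $3$ and lies in $WW^{-1}$, a contradiction. So $\bar D$ is discrete, and therefore closed, in both topologies. The two quotient topologies on $\bar B/\bar D$ are Hausdorff and the finer one is compact, so they agree. Lemma \ref{Merson} gives $\sigma=\tau$.

{\em Step 2: construction of $G$.} For $\xi\in\Z_3$, let $k_\xi$ be the discrete additive group of $k$ with the continuous $B$-action
$$((\zeta,\eta),\gamma)\cdot x=\zeta\,\eta^{\xi}\,\gamma(x).$$
The module $k_\xi$ is simple, because $\mu$ generates the field $k$ additively. The kernel of the action is $\{(\eta^{-\xi},\eta):\eta\in\mu\}\subseteq D$. These kernels are distinct, so the modules $k_\xi$ are pairwise non-isomorphic.

Let $M_\xi$ be the dual of $k_\xi$, a compact metrizable group of exponent $2$. Let $P=\prod_{\xi\in\Z_3}M_\xi$, and let $\Sigma$ be the subgroup of elements of $P$ with countable support. Put
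$$K=P\rtimes B\qquad\text{and}\qquad G=\Sigma\rtimes B.$$
Then $G$ is dense in the locally compact group $K$, and $\chi(G)=\chi(K)=\cont$. The open subgroup $\Sigma\rtimes\Gamma$ is homeomorphic to a $\Sigma$-product of compact metrizable spaces, so $G$ is Fr\'echet--Urysohn (see \cite[Exercise 3.10.D]{Eng}). The series $\{1\}\subseteq\Sigma\subseteq\Sigma\rtimes D\subseteq G$ has abelian factors.

{\em Step 3: $K$ is totally minimal.} Let $(\bar K,\tau)$ be a Hausdorff quotient of $K$, and let $\sigma\subseteq\tau$ be a Hausdorff group topology. The image $\bar P$ of $P$ is compact. So the two topologies agree on $\bar P$, and $\bar P$ is closed in both. They also agree on $\bar K/\bar P$ by Step 1. Lemma \ref{Merson} gives $\sigma=\tau$.

{\em Step 4: $G$ is totally dense in $K$.} Let $L$ be a closed normal subgroup of $K$. By Fact \ref{subproducts}, $L\cap P=P_S:=\prod_{\xi\in S}M_\xi$ for some $S\subseteq\Z_3$. We claim that $L=P_S(L\cap B)$. This is clear if $S=\Z_3$.

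Otherwise put $S'=\Z_3\setminus S$, and let $\bar L$ be the image of $L$ in $K/P_S=P_{S'}\rtimes B$. The normal subgroups $\bar L$ and $P_{S'}$ meet trivially, so they commute. Let $mb\in\bar L$, with $m\in P_{S'}$ and $b\in B$. Then $b$ acts trivially on $M_\xi$, hence on $k_\xi$, for every $\xi\in S'$. So $b$ lies in $D$ and has odd order $n$. As $b$ commutes with $m$ and $m^2=1$, we get $m=(mb)^n\in\bar L\cap P_{S'}=\{1\}$. This proves the claim.

Consequently $G\cap L$ contains $(\Sigma\cap P_S)(L\cap B)$, which is dense in $L$. By Theorem \ref{crit}, $G$ is totally minimal. Its derived length is at most $3$, and it is exactly $3$ by Theorem \ref{solvable}(ii).
\end{proof}

\section{Open problems}

Theorems \ref{solvable} and \ref{counter} leave one case undecided, that of metabelian groups which are not locally precompact.

\begin{question}
Does $t(G)=\chi(G)$ hold for every totally minimal metabelian group $G$?
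\end{question}

We also do not know whether the restriction on the cofinality in Corollary \ref{pseudo}(i) is needed.

\begin{question}
If $G$ is a pseudoradial minimal abelian group whose weight has countable cofinality, must $\{0,1\}^{w(G)}$ be pseudoradial?
\end{question}

\begin{thebibliography}{99}

\bibitem{AT} A.~Arhangel'skii and M.~Tkachenko, {\em Topological Groups and Related Structures}, Atlantis Press, 2008.

\bibitem{ACDD1} L.~Au{\ss}enhofer, M.~J.~Chasco, D.~Dikranjan and X.~Dom\'{\i}nguez, {\em Locally minimal topological groups 1}, J. Math. Anal. Appl. 370 (2010); arXiv:0912.2946.

\bibitem{ACDD2} L.~Au{\ss}enhofer, M.~J.~Chasco, D.~Dikranjan and X.~Dom\'{\i}nguez, {\em Locally minimal topological groups 2}, J. Math. Anal. Appl. 380 (2011); arXiv:1006.5285.

\bibitem{BD} H.~Barriga-Acosta and A.~Dow, {\em On the weak pseudoradiality of CSC spaces}, arXiv:2111.03783.

\bibitem{D} D.~Dikranjan, {\em Countably compact groups satisfying the open mapping theorem}, Topology Appl. 98 (1999), 81--129.

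\bibitem{DHP} D.~Dikranjan, W.~He and D.~Peng, {\em The structure of sequentially complete locally minimal groups}, arXiv:2510.17186.

\bibitem{DMeg} D.~Dikranjan and M.~Megrelishvili, {\em Minimality conditions in topological groups}, in: Recent Progress in General Topology III, Atlantis Press, 2014.

\bibitem{DMor} D.~Dikranjan and S.~A.~Morris, {\em Subgroups of products of locally compact groups}, Topology Proc. 26 (2001/02).

\bibitem{DPS} D.~Dikranjan, I.~Prodanov and L.~Stoyanov, {\em Topological Groups: Characters, Dualities and Minimal Group Topologies}, Marcel Dekker, 1990.

\bibitem{DSsurvey} D.~Dikranjan and D.~Shakhmatov, {\em Selected topics from the structure theory of topological groups}, in: Open Problems in Topology II, Elsevier, 2007.

\bibitem{DS} D.~Dikranjan and D.~Shakhmatov, {\em Cardinal invariants and convergence properties of locally minimal groups}, arXiv:1911.04296.

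\bibitem{vD} E.~K.~van Douwen, {\em The integers and topology}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984.

\bibitem{EDS} V.~Eberhardt, S.~Dierolf and U.~Schwanengel, {\em On the product of two (totally) minimal topological groups and the three-space-problem}, Math. Ann. 251 (1980), 123--128.

\bibitem{Eng} R.~Engelking, {\em General Topology}, 2nd ed., Heldermann, 1989.

\bibitem{Gl} I.~Glicksberg, {\em Uniform boundedness for groups}, Canad. J. Math. 14 (1962), 269--276.

\bibitem{HM} K.~H.~Hofmann and S.~A.~Morris, {\em The Structure of Compact Groups}, 3rd ed., De Gruyter, 2013.

\bibitem{Sh} D.~Shakhmatov, {\em Convergent sequences in minimal groups}, arXiv:0901.0175.

\end{thebibliography}

\end{document}
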